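\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Area-law Terms in the Counting Statistics, R\'enyi and Symmetry-resolved Entanglement Entropy of a Fermi Gas for Arbitrary Smooth Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the first correction to multi-dimensional bosonization for the free Fermi gas in $d\ge2$ dimensions. For any smooth Fermi surface and any smooth entangling surface of size $R$, we obtain the particle number generating function, the R\'enyi entropies and the charged moments through order $R^{d-1}$, one order past the Widom formula. We prove that the remainder is smaller by a power of $R$. The non-Gaussian part is a universal function times the Widom integral. All other shape dependence enters through the variance, which we express in terms of chords of the subregion and of the Fermi sea. As applications, we derive the mutual information of separated regions and show that equipartition among charge sectors is broken at order $R^{d-1}$ by a universal function of the charge.
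\end{abstract}

\maketitle

\section{Introduction}

Entanglement and charge fluctuations are now standard probes of many-body ground states. In a metal both are unusually large: for a subregion $A$ of linear size $R$ they grow as $R^{d-1}\log R$ \cite{Wolf,GK}. The coefficient of $\log R$ is set by the Widom integral
\begin{equation}
W=\int_{\partial A}dS_x\int_{\partial\Gamma}d\mu_k\,\theta\ \propto R^{d-1},\qquad
\theta=|\bn_x\cdot\bv_k|,\qquad d\mu_k=\frac{dS_k}{(2\pi)^{d-1}},
\end{equation}
where $\Gamma$ is the Fermi sea and $\bn_x$, $\bv_k$ are the outward unit normals of $\partial A$ and $\partial\Gamma$.

This leading order is well understood. It follows from a formula conjectured by Widom \cite{Widom82} and proved in \cite{Sobolev13,LSS}. Physically, each patch of the Fermi surface acts as a chiral fermion moving along $\bv_k$ \cite{Swingle10,DSY}. Tan and Ryu \cite{TanRyu} applied multi-dimensional bosonization \cite{CNF} to a disk and a circular Fermi surface. They found a Gaussian generating function, whose term of order $R$ contains a fitted cutoff, and a contribution $\sqrt{R\log R}$ to the entropy from each typical charge sector. Fraenkel and Goldstein \cite{FG} obtained the leading order in any dimension. Recent work has greatly weakened the regularity assumptions of the Widom formula, but the remainder is still $o(R^{d-1}\log R)$, and finding further terms is posed as a problem in \cite{KDL}.

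The next term is smaller only by a logarithm, so it matters at any realistic size. It is known in one dimension from Fisher--Hartwig asymptotics \cite{BW,JK,BRC,FG}, and in geometries that a symmetry reduces to one dimension. These include translation-invariant strips \cite{MRC} and, closest to our work, a ball with a spherical Fermi surface, for which Smith, Le Doussal, Majumdar and Schehr \cite{Smith} found the cumulants and entropies by summing over angular momenta. For the variance alone, lower-order terms have also been studied for boxes \cite{KDL} and ellipsoids \cite{Tam}. To our knowledge, the area-law term of the entropy and of the higher cumulants has not been obtained for general shapes.

In this paper, we compute it without assuming any symmetry. Let $\bar N$ and $V$ be the mean and variance of the particle number $\hat N_A$. We first prove that, uniformly for $\alpha$ in any compact subset of $(-\pi,\pi)$,
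\begin{equation}\label{main}
\log\big\langle e^{i\alpha\hat N_A}\big\rangle=i\alpha\bar N-\frac{\alpha^2}{2}V
+\frac W2\Big\{\log\Big[G\Big(1+\frac{\alpha}{2\pi}\Big)G\Big(1-\frac{\alpha}{2\pi}\Big)\Big]+(1+\gamma)\frac{\alpha^2}{4\pi^2}\Big\}+O(R^{d-1-\delta})
\end{equation}
with some $\delta>0$. Here $G$ is the Barnes function and $\gamma$ is Euler's constant. We also determine $V$ to the same accuracy. When $A$ and $\Gamma$ are convex,
\begin{equation}\label{convex}
V=\frac1{4\pi^2}\int_{\partial A}dS_x\int_{\partial\Gamma}d\mu_k\;\theta\,\big[1+\gamma+\log(\theta L_AL_\Gamma)\big]+O(R^{d-1-\delta}),
\end{equation}
where $L_A$ is the length of the chord of $A$ through $x$ parallel to $\bv_k$, and $L_\Gamma$ is that of the chord of $\Gamma$ through $k$ parallel to $\bn_x$. The general formula is \eqref{var}. Next, we deduce the density of entanglement energies \eqref{trace}, all R\'enyi entropies \eqref{renyi}, and the mutual information \eqref{MI}. Lastly, we obtain the charged moments \eqref{charged} and the violation of equipartition \eqref{equi}.

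\section{Review of Free Fermion Counting Statistics}

Throughout, $d\ge2$, and $\Gamma,\Omega\subset\mathbb R^d$ are nonempty bounded open sets with $C^3$ boundaries. They need not be convex or connected. We take $A=R\Omega$ with $R$ large. The positive constants $C$ and $\delta$ may change from line to line and never depend on $R$. Our Fourier convention is $\hat u(\xi)=\int e^{-i\xi\cdot y}u(y)\,dy$, and $\|\cdot\|$ is the $L^2$ norm.

The ground state is specified by the projector $P$ onto momenta in $\Gamma$. Its kernel is $K(x-y)$, where $\hat K=\chi_\Gamma$ is the indicator function of $\Gamma$. Let $Q$ be multiplication by $\chi_A$, and write the nonzero eigenvalues of $QPQ$ as $f_j=(1+e^{\varepsilon_j})^{-1}$. The reduced density matrix $\rho_A$ describes independent modes occupied with probabilities $f_j$ \cite{Peschel}. Thus $\bar N=\sum_jf_j=K(0)|A|$, and
\begin{equation}\label{Phi}
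\Phi(\lambda)\equiv\partial_\lambda\log\big\langle e^{\lambda\hat N_A}\big\rangle=\sum_j\frac1{1+e^{\varepsilon_j-\lambda}} .
\end{equation}
We do not use the Widom formula. The only spectral estimate we import is that, for each $0<p\le1$ and all large $R$,
\begin{equation}\label{apriori}
\sum_j[f_j(1-f_j)]^p\le C_p\,R^{d-1}\log^2R .
\end{equation}
It holds for any bounded sets whose boundaries have finite upper Minkowski content \cite{KDL}. For Lipschitz domains it was proved earlier, with a single logarithm \cite[Cor.~4.7]{Sobolev14}.

For real $\lambda$, introduce the weight $w=e^{-\lambda\chi_{A^c}}$. The operator $PwP$ is invertible on the range of $P$, with inverse bounded by $e^{|\lambda|}$. Equation \eqref{Phi} says that $\Phi=\Tr[QP(PwP)^{-1}PQ]$. With $K_x=K(\cdot-x)$, this reads
\begin{equation}\label{density}
\Phi(\lambda)=\int_A\varrho(x)\,dx,\qquad \varrho(x)=\langle K_x,u\rangle,\qquad u=(PwP)^{-1}K_x .
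\end{equation}
If $u'$ and $\varrho'$ belong to a second weight $w'$, then $Pwu=Pw'u'=K_x$ gives
\begin{equation}\label{compare}
\varrho(x)-\varrho'(x)=\langle u',(w'-w)u\rangle .
\end{equation}
The choice $w'=1$ corresponds to $u'=K_x$ and $\varrho'=K(0)$.

We also need some elementary geometry. For $r\le CR$, the $r$-neighborhood of $\partial A$ has volume at most $CR^{d-1}r$. Similarly, $|\Gamma\triangle(\Gamma+q)|\le C|q|$. Given a unit vector $\mathbf e$, almost every line $p+\mathbb R\mathbf e$ with $p\perp\mathbf e$ meets $\Gamma$ in a finite union of intervals $I$. For an endpoint $a$ of $I$, let $\sigma_a=+1$ if it is a left endpoint and $\sigma_a=-1$ otherwise, and let $\Delta_a$ be its distance to the nearest other endpoint. Then
\begin{equation}\label{lines}
\int dp\sum_a1=\int_{\partial\Gamma}|\mathbf e\cdot\bv_k|\,dS_k,\qquad \int dp\sum_a\frac1{\Delta_a}\le C .
\end{equation}
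Both follow from the change of variables $dp=|\mathbf e\cdot\bv_k|\,dS_k$. For the second, note that $\partial\Gamma$ has interior and exterior tangent balls of a fixed radius $r_0$, so $\Delta_a\ge2r_0|\mathbf e\cdot\bv_a|$. The same statements hold for $\Omega$.

\section{Particle Number Cumulant Generating Function}

Let $\ell=\dist(x,\partial A)$. We show that $\varrho(x)$ is given by bosonization when $\ell$ is large, and by a solvable half-space problem when $\ell$ is below a small power of $R$. The two regimes are joined by writing
\begin{equation}
1=(1-e^{-\ell/X})+e^{-\ell/X},\qquad X=R^{1/(8d+16)} .
\end{equation}
Until Sec.~\ref{sec:complex}, $\lambda$ is real and nonzero, and the symbols $\lesssim$ and $O(\cdot)$ hide a factor $Ce^{C|\lambda|}$ with $C$ independent of $\lambda$.

\subsection{Far from the entangling surface}

Fix $x\in A$ with $\ell$ larger than a sufficiently large constant, and move the origin to $x$. Put $\Lambda=\ell^\eta$ with $\eta=1/(4d+7)$. We will build an approximation to $u$ out of chiral modes.

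The chiral modes are functions $U(k,t)$ in $L^2(\partial\Gamma\times\mathbb R,d\mu_k\,dt)$. Let $\hat U(k,s)$ be the Fourier transform in $t$, and let $P_0$ project onto $s<0$. Choose a smooth cutoff $\zeta(s)$, equal to $1$ near $0$, on whose support $(k,s)\mapsto k+s\bv_k$ is a coordinate system. Define $JU\in L^2(\mathbb R^d)$ by
\[
\widehat{JU}(k+s\bv_k)=\zeta(s)\hat U(k,s),
\]
with $\widehat{JU}=0$ elsewhere. The map $J$ is bounded, and $PJ=JP_0$. Moreover,
\begin{align}
|\langle JU',JU\rangle-\langle U',U\rangle|&\le C\|\partial_tU'\|\,\|U\|,\label{iso}\\
\|y\,JU-J(t\bv_kU)\|&\le C(\|U\|+\|\nabla_kU\|).\label{gen}
\end{align}
The first bound holds because $\zeta^2$ times the Jacobian is $1+O(|s|)$. The second holds because $y$ acts as $i\nabla_\xi$, which equals $i\bv_k\partial_s$ plus a tangential derivative with bounded coefficients. Now differentiate $e^{i(1-\tau)q\cdot y}J(e^{i\tau tq\cdot\bv_k}U)$ in $\tau\in[0,1]$ and use \eqref{gen}. For $U$ of bounded support in $t$, this gives
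\begin{equation}\label{duhamel}
\|e^{iq\cdot y}JU-J(e^{itq\cdot\bv_k}U)\|\le C|q|\big(\|U\|+\|\nabla_kU\|+|q|\,\|tU\|\big).
\end{equation}

Call a function $\phi(y)$ \emph{slow} if it vanishes for $|y|\le\ell/4$, is constant for $|y|\ge2\Lambda\ell$, and has derivatives of each order $j\le d+3$ that are $\lesssim(\Lambda/\ell)^j$. Write $\phi_k(t)=\phi(t\bv_k)$. For slow $\phi$ we claim that
\begin{equation}\label{inter}
\|\phi\,JU-J(\phi_kU)\|\lesssim(\Lambda\ell)^{-1/2}
\quad\text{if}\quad |U|\lesssim\frac1{1+|t|},\quad\|\nabla_kU\|\lesssim\Lambda^2 .
\end{equation}
Indeed, the part of $U$ with $|t|>\ell^2$ has norm $\lesssim1/\ell$, and the remaining part has $\|tU\|\lesssim\ell$. The Fourier transform of $\phi-\phi(\infty)$ is $\lesssim(\Lambda\ell)^d(1+\ell|q|/\Lambda)^{-d-3}$, so its absolute moments of order $j=1,2$ are $\lesssim\Lambda^{2d+j}\ell^{-j}$. Integrating \eqref{duhamel} against it bounds the left side of \eqref{inter} by $\Lambda^{2d+3}/\ell=(\Lambda\ell)^{-1/2}$.

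The chiral counterpart of $K$ is $\kappa(t)=[2\pi(1+it)]^{-1}$, whose transform is $e^s\chi_{s<0}$. The difference $K'=K-J\kappa$ lies in the range of $P$ and has a compactly supported Lipschitz Fourier transform. Hence $\||y|K'\|\le C$, and $\|\phi K'\|\lesssim1/\ell$ for slow $\phi$.

Next we smooth the weight. Let $\tilde\chi$ be $\chi_{A^c}$ mollified over a distance $\ell/\Lambda$ and cut off smoothly between $|y|=\Lambda\ell$ and $2\Lambda\ell$. Put $\tilde w=e^{-\lambda\tilde\chi}$. Then $1-\tilde w$ is slow and vanishes for $|y|\le\ell/2$. Choose also a slow function $0\le\beta\le1$ that equals $1$ wherever $\tilde\chi\neq\chi_{A^c}$, and vanishes unless $\dist(y,\partial A)\le3\ell/\Lambda$ or $|y|\ge\Lambda\ell/2$. Our errors will be measured by
\[
\omega(x)=\|\beta_k\kappa\|+(\Lambda\ell)^{-1/2}\le C\ell^{-1/2}.
\]

For each $k$, the chiral problem $U=(P_0\tilde w_kP_0)^{-1}\kappa$ is solved by the classical Szeg\H{o} factorization \cite{BS}. The range of $P_0$ is the Hardy space of the lower half-plane, on which $\int\bar\kappa\,U'dt=U'(-i)$. Let $\mathcal O_k$ be the outer function in this half-plane with $|\mathcal O_k|^2=1/\tilde w_k$ on the real line. Then $U=\overline{\mathcal O_k(-i)}\,\mathcal O_k\kappa$, as one checks by pairing $\tilde w_kU$ with an arbitrary $U'$ in the Hardy space. It follows that $|U|\lesssim|\kappa|$ and
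\begin{equation}\label{szego}
\int\bar\kappa\,(1-\tilde w_k)\,U\,dt=U(-i)-\kappa(-i)=\frac1{4\pi}\Big[\exp\Big(\frac\lambda\pi\int\frac{\tilde\chi_k(t)\,dt}{1+t^2}\Big)-1\Big].
\end{equation}
Since $|\nabla_k\tilde w_k|\lesssim\Lambda^2$, differentiating the inverse operator gives $\|\nabla_kU\|\lesssim\Lambda^2$. So \eqref{inter} applies to both $U$ and $\kappa$.

Our approximation to $u$ is $\tilde u=K'+JU$, which lies in the range of $P$. By \eqref{inter}, $\|(w-\tilde w)\tilde u\|\lesssim\|\beta\tilde u\|\lesssim\omega$. Using \eqref{inter} again, we have, in norm,
\begin{align*}
(1-w)\tilde u&=J[(1-\tilde w_k)U]+O(\omega),\\
Pw\tilde u&=K'+JP_0\tilde w_kU+O(\omega)=K+O(\omega).
\end{align*}
The second line implies $\|u-\tilde u\|\lesssim\omega$, so the first line also holds for $u$.

Take a slow $\phi$ that equals $1$ for $|y|\ge\ell/2$ and has $|\nabla\phi|\le C/\ell$. By \eqref{compare}, $\varrho(x)-K(0)=\langle\phi K,(1-w)u\rangle$. Up to $O(\omega)$, the two factors are $J(\phi_k\kappa)$ and $J[(1-\tilde w_k)U]$, and each has norm $\lesssim\ell^{-1/2}$. By \eqref{iso}, dropping the two $J$'s costs $O(\ell^{-2})$ and leaves the $k$ integral of \eqref{szego}. Linearizing the exponential and replacing $1+t^2$ by $t^2$ also costs $O(\ell^{-2})$. Replacing $\tilde\chi$ by $\chi_{A^c}$ costs $O(\omega^2)$. In the original coordinates we thus have
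\begin{equation}\label{boson}
\varrho(x)-K(0)=\frac{\lambda}{4\pi^2}\int d\mu_k\,D(x,\bv_k)+O\big(\ell^{-1/2}\omega(x)\big),\qquad
D(x,\bv)=\int\frac{\chi_{A^c}(x+t\bv)}{t^2}\,dt .
\end{equation}
The main term is linear in $\lambda$, as bosonization predicts.

It remains to integrate the error. On the shell $r\le\ell\le2r$,
\[
\omega(x)^2\le Cr^{-1-\eta}+C\int d\mu_k\int_{|t|\ge r/4}\frac{dt}{t^2}\;\chi\big[\dist(x+t\bv_k,\partial A)\le6r^{1-\eta}\big].
\]
Integrating over $x$ first gives $\int\omega^2dx\le CR^{d-1}r^{-\eta}$. Lines that graze $\partial A$ therefore need no separate treatment. By the Cauchy--Schwarz inequality, the error in \eqref{boson} integrates over the shell to $O(R^{d-1}r^{-\eta/2})$. We sum over dyadic $r$ using $1-e^{-\ell/X}\le\min(1,\ell/X)$. Points with bounded $\ell$ contribute $O(R^{d-1}/X)$, because $\varrho\lesssim1$ and $D\le2/\ell$. The result is
\begin{align}
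\int_A(1-e^{-\ell/X})[\varrho-K(0)]\,dx&=\lambda V_{\rm far}+O(R^{d-1}X^{-\eta/2}),\label{far}\\
V_{\rm far}&=\frac1{4\pi^2}\int d\mu_k\int_A(1-e^{-\ell/X})D(x,\bv_k)\,dx .\nonumber
\end{align}

\subsection{Near the entangling surface}

Here we replace $A$ by its tangent half-space at the boundary point nearest to $x$, a device familiar for smooth symbols \cite{Widom60,Sobolev18}. Call the resulting quantities $w_H$, $u_H$ and $\varrho_H$. The tangential momentum $p$ is conserved, so $\varrho_H=(2\pi)^{1-d}\int dp\,\varrho_I(\ell)$. Here $\varrho_I$ belongs to a one-dimensional problem whose Fermi sea $I$ is the section of $\Gamma$ by the line through $p$ along the normal.

In this paragraph only, $P$ and $Q$ denote the one-dimensional projectors onto momenta in $I$ and positions $y>0$. The function
\[
F(s)=\exp\Big[-\frac{\lambda}{2\pi i}\int_I\frac{ds'}{s-s'}\Big],\qquad \im s<0,
\]
and its reciprocal are bounded and analytic, and $|F|^2=e^{-\lambda\chi_I}$ on the real line. We can write $F=1+\hat m$, with $m$ supported in $y>0$ and $\|m\|\lesssim1$. Regarding $F$ as a Fourier multiplier, the Wiener--Hopf formula \cite{BS} gives $T\equiv(Qe^{\lambda P}Q)^{-1}=FQF^*$. Since $e^{\lambda P}=1+(e^\lambda-1)P$, we also have
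\[
(PwP)^{-1}PQ=e^\lambda PT,\qquad
e^\lambda QPT=\frac{Q-T}{1-e^{-\lambda}}=QPQ+\frac{QF(1-Q)F^*Q}{1-e^{-\lambda}} .
\]
Apply these identities to approximations of the delta function $\delta_\ell$, for which $F^*\delta_\ell=\delta_\ell+\overline{m(\ell-\cdot)}$. After projection by $Q$, the last term is supported in $[0,\ell]$ and has $L^1$ norm $\lesssim\sqrt\ell$. We obtain
\begin{equation}\label{halfline}
|\hat u_H|\lesssim1+\sqrt\ell,\qquad
\varrho_I(\ell)=\frac{|I|}{2\pi}+\frac1{1-e^{-\lambda}}\int_\ell^\infty|m(y)|^2dy .
\end{equation}

To compare $\varrho$ with $\varrho_H$ we need the decay of $u_H$ in $\mathbb R^d$. Put the origin at $x$. For $|q|\le1$ let $u_q=e^{iq\cdot y}u_H$, and let $P_q$ project onto $\Gamma+q$. From $P_qw_Hu_q=e^{iq\cdot y}K$ we get
\[
Pw_H(Pu_q-u_H)=(P-P_q)w_Hu_q+Pw_H(P-P_q)u_q+(e^{iq\cdot y}-1)K .
\]
The transform of $u_H$ has $L^4$ norm $\lesssim1+\sqrt\ell$ by \eqref{halfline}. So does that of $w_Hu_H$, because the Hilbert transform is bounded on $L^4$. The multiplier $P-P_q$ is supported on a set of volume at most $C|q|$. H\"older's inequality therefore bounds the right side, and also $(1-P)u_q=(P_q-P)u_q$, by $O\big((1+\sqrt\ell)|q|^{1/4}\big)$. Inverting $Pw_HP$ gives
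\[
\|(e^{iq\cdot y}-1)u_H\|\lesssim(1+\sqrt\ell)\,|q|^{1/4}.
\]
The average of $|e^{iq\cdot y}-1|^2$ over $|q|\le1/r$ is bounded below when $|y|\ge r$. Hence $\|\chi_{|y|\ge r}u_H\|\lesssim(1+\sqrt\ell)r^{-1/4}$.

Choose $r=R^{1/(d+2)}=X^8$, and let $\ell\le r$. Inside $|y|<r$, the weights $w$ and $w_H$ differ on a volume at most $Cr^{d+1}/R=C/r$, and $|u_H|\le\|K\|\|u_H\|\lesssim1$ pointwise. Equation \eqref{compare} then yields $|\varrho-\varrho_H|\lesssim(1+\sqrt\ell)X^{-2}$. We integrate using $dx=[1+O(\ell/R)]\,dS\,d\ell$. The range $\ell>r$ is exponentially suppressed, so
\begin{align}
\int_Ae^{-\ell/X}[\varrho-K(0)]\,dx&=\int_{\partial A}dS\int\frac{dp}{(2\pi)^{d-1}}\,Y(I)+O(R^{d-1}X^{-1/2}),\label{near}\\
Y(I)&=\frac{X}{1-e^{-\lambda}}\int_0^\infty(1-e^{-y/X})|m(y)|^2dy .\nonumber
\end{align}

The exponential cutoff makes $Y(I)$ explicit. Let $h(s)$ be the convolution of $\chi_I$ with the Poisson kernel of width $1/(2X)$. The transform of $e^{-y/2X}m$ is $F(s-i/2X)-1$, and $|F(s-i/2X)|^2=e^{-\lambda h(s)}$. Apply Plancherel's theorem with $|F-1|^2=|F|^2-1-2\re(F-1)$. The last term is integrable, and Poisson smoothing preserves its integral, so it cancels. Using also $\int h=|I|$, we find
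\begin{equation}
Y(I)=\frac X{2\pi}\int H(h(s))\,ds,\qquad H(h)=\frac{1-e^{-\lambda h}}{1-e^{-\lambda}}-h .
\end{equation}
We separate the Gaussian part by writing
\begin{equation}\label{split}
H(h)=\frac\lambda2h(1-h)+\Big(\frac\lambda2\coth\frac\lambda2-1\Big)(h-\chi_I)+H_*(h,\chi_I).
\end{equation}
The middle term integrates to zero. Its coefficient is chosen so that $H_*$ has a double zero at $h=\chi_I$, both for $\chi_I=0$ and for $\chi_I=1$.

The integral of $H_*$ is consequently localized at the endpoints of $I$. If $a$ is the endpoint nearest to $s$, then $|h-\chi_I|\le C/(1+X|s-a|)$. For $|s-a|\le\Delta_a/2$, the function $h$ differs by at most $C/(X\Delta_a)$ from the isolated step $\frac12+\frac{\sigma_a}\pi\arctan[2X(s-a)]$. We use $|\partial_hH_*|\lesssim|h-\chi_I|$ in this range and $|H_*|\lesssim|h-\chi_I|^2$ outside it. This gives
\begin{equation}\label{local}
\frac X{2\pi}\int H_*\,ds=\sum_a\Big[c(\lambda)+O\Big(\frac{\log X}{X\Delta_a}\Big)\Big],
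\end{equation}
where $c(\lambda)$ is the value for an isolated step. Changing variables from $s$ to $h$ and symmetrizing under $h\to1-h$,
\[
c(\lambda)=\frac14\int_0^1\frac{\Theta(h)\,dh}{\sin^2\pi h},\qquad
\Theta(h)=\frac{\cosh\frac\lambda2-\cosh[\lambda(h-\frac12)]}{2\sinh\frac\lambda2}-\frac\lambda2h(1-h).
\]
The function $\Theta$ has double zeros at $0$ and $1$. We integrate by parts twice, using $\pi^2/\sin^2\pi h=-[\log(2\sin\pi h)]''$, and insert $-\log(2\sin\pi h)=\sum_{j\ge1}j^{-1}\cos2\pi jh$. Since $\int_0^1\Theta''\cos(2\pi jh)\,dh=-\lambda^3/(\lambda^2+4\pi^2j^2)$, we arrive at
\begin{equation}\label{c}
c(\lambda)=-\frac{1}{4\pi^2}\sum_{j\ge1}\frac{\lambda^3}{j(\lambda^2+4\pi^2j^2)}
=-\frac\lambda{8\pi^2}\Big[2\gamma+\psi\Big(1+\frac{i\lambda}{2\pi}\Big)+\psi\Big(1-\frac{i\lambda}{2\pi}\Big)\Big],
\end{equation}
where $\psi$ is the digamma function.

By \eqref{lines}, the number of endpoints integrates in \eqref{near} to $W$, and the errors in \eqref{local} integrate to $O(R^{d-1}X^{-1}\log X)$. Adding \eqref{far} and \eqref{near}, we conclude that for all real $\lambda$,
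\begin{equation}\label{real}
|\Phi(\lambda)-\Phi_0(\lambda)|\le Ce^{C|\lambda|}R^{d-1-\delta},\qquad
\Phi_0(\lambda)=\bar N+\lambda V_0+Wc(\lambda).
\end{equation}
Here $V_0=V_{\rm far}+V_{\rm near}$, and $\lambda V_{\rm near}$ is the contribution of the first term of \eqref{split} to \eqref{near}.

\subsection{The Gaussian part}

To evaluate $V_0$, define for a union of intervals $I$, and for $B=A$ or $\Gamma$,
\begin{equation}
E(I)=-\sum_{a\ne b}\sigma_a\sigma_b\log|a-b|,\qquad
\mathcal E(B,\mathbf e)=\int_{\mathbf e^\perp}dp\;E\big(B\cap(p+\mathbb R\mathbf e)\big).
\end{equation}
The sum runs over ordered pairs of endpoints. The signs alternate, so the sum over $b$ is at most $C_B(1+|\log\Delta_a|)$ in modulus, and $\mathcal E$ converges by \eqref{lines}.

For $V_{\rm near}$, the semigroup property of the Poisson kernel and two integrations give
\[
\frac X{4\pi}\int h(1-h)\,ds=\frac1{4\pi^2}\int_I\int_{I^c}\frac{ds\,ds'}{(s-s')^2+X^{-2}}
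=-\frac1{4\pi^2}\sum_{a\ne b}\sigma_a\sigma_b\,Z(X|a-b|),
\]
where $Z(z)=z\arctan(1/z)+\frac12\log(1+z^2)$. The difference $Z(z)-1-\log z$ decreases to zero and is at most $C/z$. Its alternating sum over $b$ is therefore $O(1/X\Delta_a)$. Since $\sum_{b\neq a}\sigma_a\sigma_b=-1$, we get
\begin{equation}\label{Vnear}
4\pi^2V_{\rm near}=(1+\log X)W+\int_{\partial A}\frac{dS_x}{(2\pi)^{d-1}}\,\mathcal E(\Gamma,\bn_x)+O(R^{d-1}/X).
\end{equation}

For $V_{\rm far}$, fix $\bv$, and evaluate $\theta$ at the boundary point nearest to $x$. We claim that
\begin{equation}\label{Dflat}
|D(x,\bv)-\theta/\ell|\le C(\ell R)^{-1/2}.
\end{equation}
The value $\theta/\ell$ is that of the tangent half-space. By the tangent ball property, and with $t$ suitably oriented, the two integrands differ only where $|\ell-\theta t|\le Ct^2/R$. In the variable $z=1/t$ this is the set $|\ell z^2-\theta z|\le C/R$, whose length is at most $C(\ell R)^{-1/2}$. This proves \eqref{Dflat}. It follows that, uniformly for $0<\tau\le1$,
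\begin{equation}\label{sharp}
\int_A(1-e^{-\ell/X})D\,dx=\int_{\ell>\tau}D\,dx+\Big(\gamma+\log\frac\tau X\Big)\int_{\partial A}\theta\,dS+O\big(R^{d-1}\sqrt{X/R}\big).
\end{equation}

Now let $\tau\to0$ at fixed $R$. Let $\ell_\bv\ge\ell$ be the distance from $x$ to $\partial A$ along the line $x+\mathbb R\bv$. On the set $\ell\le\tau<\ell_\bv$ we have $D\le2/\tau$. Rescaling $\ell$ by $\tau$ and using dominated convergence, we see that the integral of $D$ over this set tends to
\[
\int_{\partial A}dS\int_\theta^1\frac{\theta\,d\ell'}{\ell'}=-\int_{\partial A}\theta\log\theta\,dS .
\]
On each line, $D=\sum_a\sigma_a/(t-a)$. Its integral over $\ell_\bv>\tau$, plus $\sum_a\log\tau$, tends to $E(I)$. This convergence is dominated by $C_R\sum_a1/\Delta_a$, because $\big|D-|t-a|^{-1}\big|\le2/\Delta_a$ when $a$ is the nearest endpoint. Therefore
\[
\int_{\ell>\tau}D\,dx+\log\tau\int_{\partial A}\theta\,dS\ \longrightarrow\ \mathcal E(A,\bv)+\int_{\partial A}\theta\log\theta\,dS .
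\]
Insert this in \eqref{sharp}, integrate over $k$, and add \eqref{Vnear}. The matching scale $X$ cancels, and we obtain
\begin{align}\label{var}
4\pi^2V_0={}&(1+\gamma)W+\int_{\partial A}dS_x\int_{\partial\Gamma}d\mu_k\,\theta\log\theta\nonumber\\
&+\int_{\partial\Gamma}\frac{dS_k}{(2\pi)^{d-1}}\,\mathcal E(A,\bv_k)+\int_{\partial A}\frac{dS_x}{(2\pi)^{d-1}}\,\mathcal E(\Gamma,\bn_x)+O(R^{d-1-\delta}).
\end{align}
Since $E(RI)=E(I)+\sum_a\log R$, the explicit terms equal $W\log R$ plus a constant times $R^{d-1}$. For a single interval $E(I)=2\log|I|$, which gives the convex form \eqref{convex}.

\subsection{Complex counting field}\label{sec:complex}

Let $\Xi=R^{1-d}(\Phi-\Phi_0)$, which is analytic for $|\im\lambda|<\pi$. For $|\im\lambda|\le\vartheta<\pi$ and $0\le f\le1$ we have $|1-f+fe^\lambda|\ge\cos(\vartheta/2)(1-f+fe^{\re\lambda})$. Hence
\[
\Big|\frac1{1+e^{\varepsilon_j-\lambda}}-f_j\Big|\le C\min\big\{1,\,e^{|\re\lambda|}f_j(1-f_j)\big\}.
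\]
By \eqref{apriori}, $|\Xi|\le C_pe^{p|\re\lambda|}\log^2R$ in this strip, for every $0<p\le1$.

Apply Hadamard's three-lines theorem to $\Xi(\lambda)e^{-(\lambda-\lambda_1)^2}$, for each real $\lambda_1$, between the real axis and a line $\im\lambda=\pm\vartheta'$ with $\vartheta<\vartheta'<\pi$. With \eqref{real}, this gives $|\Xi|\le Ce^{C|\re\lambda|}R^{-\delta}$ for $|\im\lambda|\le\vartheta$. Now take a geometric mean of the two bounds, with a small weight on the second. We find that for every $p>0$ and $\vartheta<\pi$ there are $C,\delta>0$ such that
\begin{equation}\label{strip}
|\Phi(\lambda)-\Phi_0(\lambda)|\le Ce^{p|\re\lambda|}R^{d-1-\delta},\qquad|\im\lambda|\le\vartheta .
\end{equation}

Cauchy's estimate at $\lambda=0$ shows that $V=V_0+O(R^{d-1-\delta})$, so \eqref{var} is the variance. Integrating \eqref{strip} from $0$ to $i\alpha$ and using
\[
G(1+z)G(1-z)=e^{-(1+\gamma)z^2}\prod_{j\ge1}(1-z^2/j^2)^je^{z^2/j}
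\]
proves \eqref{main}. The higher cumulants are
\begin{equation}\label{cumulants}
V^{(2j)}=(-1)^{j+1}\frac{(2j-1)!\,\zeta(2j-1)}{(2\pi)^{2j}}\,W+O(R^{d-1-\delta}),\qquad V^{(2j-1)}=O(R^{d-1-\delta}),\qquad j\ge2,
\end{equation}
where $\zeta$ now denotes the Riemann zeta function. The even cumulants obey a strict area law, which no choice of cutoff in a Gaussian theory can reproduce.

As a check, take balls of radii $R$ and $k_F$. Then $W=4(k_FR)^{d-1}/(d-1)!$ and $\theta L_AL_\Gamma=4k_FR\,\theta^3$. The $\theta$-weighted mean of $\log\theta$ is $-\frac12[\gamma+\psi(\frac{d+1}2)]$, so
\begin{equation}\label{ball}
V=\frac{(k_FR)^{d-1}}{\pi^2(d-1)!}\Big[\log(4k_FR)+1-\frac\gamma2-\frac32\psi\Big(\frac{d+1}2\Big)\Big]+O(R^{d-1-\delta}).
\end{equation}
Both \eqref{ball} and \eqref{cumulants} agree with \cite{Smith}. For $d=2$ and $k_F=\pi$, matching \eqref{ball} to the variance formula of \cite{TanRyu} fixes their regulator at approximately $0.061$, close to their fitted value $0.0603$.

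\section{Entanglement Entropy}

We pass from counting statistics to the entanglement spectrum by a contour integral, as is done in one dimension \cite{JK,SI}. Call $g$ \emph{admissible} if it is analytic in a closed strip $|\im\varepsilon|\le b<\pi$, with $b>0$, and decays exponentially there. By the residue theorem,
\[
g(\varepsilon_j)=\frac1{2\pi i}\oint g(\varepsilon)\Big[\frac1{1-e^{\varepsilon_j-\varepsilon}}-f_j\Big]d\varepsilon,
\]
where the contour is the boundary of the strip. The first bound of Sec.~\ref{sec:complex} lets us sum over $j$ under the integral. The constant $\bar N$ drops out, leaving
\[
\sum_jg(\varepsilon_j)=\frac1{2\pi i}\Big[\int_{\mathbb R-ib}g(\varepsilon)\Phi(\varepsilon+i\pi)\,d\varepsilon-\int_{\mathbb R+ib}g(\varepsilon)\Phi(\varepsilon-i\pi)\,d\varepsilon\Big].
\]
We replace $\Phi$ by $\Phi_0$ using \eqref{strip}, with $p$ below the decay rate of $g$. Since $\Phi_0$ is analytic for $|\im\lambda|<2\pi$, both lines can then be moved to the real axis. The resulting density $[\Phi_0(\varepsilon+i\pi)-\Phi_0(\varepsilon-i\pi)]/2\pi i$ follows from \eqref{c} and $\psi(z+1)=\psi(z)+1/z$. Thus, for every admissible $g$,
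\begin{equation}\label{trace}
\sum_jg(\varepsilon_j)=\int g(\varepsilon)\,[V+W\nu(\varepsilon)]\,d\varepsilon+O(R^{d-1-\delta}),\qquad
\nu(\varepsilon)=-\frac1{4\pi^2}\Big[1+\gamma+\re\psi\Big(\frac12+\frac{i\varepsilon}{2\pi}\Big)\Big].
\end{equation}
The error is uniform over functions with a common strip and a common exponential bound. Together with \eqref{var}, this extends the Widom formula by one order.

The R\'enyi entropy is $S_n=\sum_jg_n(\varepsilon_j)$, where
\[
g_n(\varepsilon)=\frac{\log(1+e^{-n\varepsilon})-n\log(1+e^{-\varepsilon})}{1-n}
\]
and $g_1$ is the limit $n\to1$. For every $n>0$ this function is admissible, with integral $\frac{\pi^2}6(1+n^{-1})$. Therefore
\begin{equation}\label{renyi}
S_n=\frac{\pi^2}{6}\Big(1+\frac1n\Big)V+W\,\Upsilon_n(0)+O(R^{d-1-\delta}),\qquad
\Upsilon_n(\lambda)=\int g_n(\varepsilon-\lambda)\,\nu(\varepsilon)\,d\varepsilon ,
\end{equation}
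where $\delta$ may depend on $n$. For balls this reduces to the relation found in \cite{Smith}.

Since $\Omega$ may be disconnected, we also obtain the mutual information $I_n=S_n(A_1)+S_n(A_2)-S_n(A_1\cup A_2)$ of two regions $A_i=R\Omega_i$ with disjoint closures. Every term in \eqref{var} and \eqref{renyi} is additive except the one containing $\mathcal E(A,\bv_k)$. For disjoint sections $I,I'$ we have $E(I)+E(I')-E(I\cup I')=2\int_I\int_{I'}(t-t')^{-2}dt\,dt'$. Hence
\begin{equation}\label{MI}
I_n=\frac{1+n^{-1}}{12}\int_{\partial\Gamma}d\mu_k\int_{A_1}dx\int\frac{\chi_{A_2}(x+t\bv_k)}{t^2}\,dt+O(R^{d-1-\delta}).
\end{equation}
This is the one-dimensional result \cite{CFH} summed over chiral lines, as Swingle proposed on heuristic grounds \cite{Swingle12}. It is of order $R^{d-1}$, and so lies below the resolution of the Widom formula.

\section{Symmetry-Resolved Entanglement}

We next consider the charged moments \cite{GS}. We have $\log\Tr(\rho_A^ne^{i\alpha\hat N_A})=i\alpha\bar N+\sum_jg_{n,\alpha}(\varepsilon_j)$, where
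\[
g_{n,\alpha}(\varepsilon)=\log(1+e^{i\alpha-n\varepsilon})-n\log(1+e^{-\varepsilon})-\frac{i\alpha}{1+e^\varepsilon}
\]
is admissible for $n>0$ and $|\alpha|<\pi$. Equation \eqref{trace} gives
\begin{equation}\label{charged}
\log\Tr\big(\rho_A^ne^{i\alpha\hat N_A}\big)=i\alpha\bar N-\Big[\frac{\pi^2}6\Big(n-\frac1n\Big)+\frac{\alpha^2}{2n}\Big]V+W\int g_{n,\alpha}\,\nu\,d\varepsilon+O(R^{d-1-\delta}).
\end{equation}
The term proportional to $V$ is the bosonization result of \cite{TanRyu}, and the next term is its correction.

Let $S_n(N)$ be the R\'enyi entropy of the normalized block of $\rho_A$ with $N$ particles. We consider all sectors for which $\lambda_N=(N-\bar N)/V$ stays bounded. This range is far wider than the typical window $|N-\bar N|\sim\sqrt V$. We use the local limit theorem for a sum of independent Bernoulli variables with mean $M$ and variance $v$ \cite{Pitman},
\begin{equation}\label{llt}
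\Pr(N)=(2\pi v)^{-1/2}e^{-(N-M)^2/2v}+O(1/v).
\end{equation}
Its constant is absolute, so it extends to infinite sums with finite mean.

Let $\PP_{n,\lambda}$ be the distribution of occupation configurations $\mathcal C$ with independent probabilities $(1+e^{n(\varepsilon_j-\lambda)})^{-1}$. For bounded real $\lambda$, its particle number has
\begin{equation}\label{moments}
\text{mean}=\bar N+\lambda V+O(W),\qquad\text{variance}=V/n+O(W).
\end{equation}
The variance follows directly from \eqref{trace}. The mean differs from $\Phi(\lambda)$ by the sum of an admissible function that is odd in $\varepsilon_j-\lambda$, and this sum is $O(W)$ by \eqref{trace}.

Choose $\lambda$ and $\lambda'$ so that $\PP_{1,\lambda}$ and $\PP_{n,\lambda'}$ both have mean $N$. By \eqref{moments}, both equal $\lambda_N+O(1/\log R)$. By \eqref{llt}, $\PP_{1,\lambda}(N)$ and $\PP_{n,\lambda'}(N)$ are of order $V^{-1/2}$. Conditioning $\PP_{1,\lambda}$ on $N$ particles removes the dependence on $\lambda$ and gives the spectrum of the normalized block. Writing $S_n^\lambda=\sum_jg_n(\varepsilon_j-\lambda)$, we therefore have the exact relation
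\[
S_n(N)=S_n^\lambda+\frac{\log\PP_{n,\lambda}(N)-n\log\PP_{1,\lambda}(N)}{1-n},\qquad n\ne1 .
\]
As a function of $\lambda$, $\log\PP_{n,\lambda}(N)$ is stationary at $\lambda'$ and has second derivative $O(V)$. The fraction is thus $O(\log V)+O\big(V(\lambda-\lambda')^2\big)=O(R^{d-1}/\log R)$.

For $n=1$ we use instead
\[
S_1(N)=\mathbb E\big[-\log\PP_{1,\lambda}(\mathcal C)\,\big|\,N\big]+\log\PP_{1,\lambda}(N).
\]
Without conditioning, $-\log\PP_{1,\lambda}(\mathcal C)$ has mean $S_1^\lambda$ and variance $\sum_j(\varepsilon_j-\lambda)^2/[4\cosh^2\frac{\varepsilon_j-\lambda}2]=O(V)$. By the Cauchy--Schwarz inequality, conditioning shifts the mean by $O\big([V/\PP_{1,\lambda}(N)]^{1/2}\big)=O(V^{3/4})$.

Finally, we evaluate $S_n^\lambda$ with \eqref{trace}. For every $n>0$, and uniformly for bounded $\lambda_N$,
\begin{equation}\label{equi}
S_n(N)=S_n-W\Big[\Upsilon_n(0)-\Upsilon_n\Big(\frac{N-\bar N}V\Big)\Big]+O\Big(\frac{R^{d-1}}{\log R}\Big).
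\end{equation}
Both $g_n$ and $\nu$ are even and strictly decreasing in $|\varepsilon|$. Hence $\Upsilon_n$ is even, and for $\lambda>0$,
\[
\Upsilon_n'(\lambda)=\int_0^\infty[g_n(\varepsilon-\lambda)-g_n(\varepsilon+\lambda)]\,\nu'(\varepsilon)\,d\varepsilon<0 .
\]
So equipartition \cite{XAS} holds at order $R^{d-1}\log R$ throughout this range. At order $R^{d-1}$, the entropy is strictly lowered whenever $\lambda_N$ stays away from zero, and the profile of the deficit does not depend on the dimension or on either shape. Violations of equipartition were previously computed for chains and strips \cite{BRC,MRC}.

The unnormalized contribution of a typical sector follows from \eqref{llt} and the same conditioning bound at $\lambda=0$. If $\mathcal P_N$ projects onto the sector and $|N-\bar N|\le C\sqrt V$, then
\begin{equation}
-\Tr(\mathcal P_N\rho_A\log\rho_A)=\frac{S_1}{\sqrt{2\pi V}}\,e^{-(N-\bar N)^2/2V}\,\big[1+O(V^{-1/4})\big].
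\end{equation}
For a disk the prefactor is asymptotic to $\frac16\sqrt{2\pi k_FR\log R}$, as found in \cite{TanRyu}. Inserting \eqref{var} and \eqref{renyi} determines it to all orders in $1/\log R$, for arbitrary smooth shapes.

\section{Conclusion}

We have obtained the area-law term of the counting statistics and of the entanglement entropies of a free Fermi gas for arbitrary smooth geometry, with a remainder smaller by a power of $R$. The derivation shows where bosonization is accurate. Away from the entangling surface, the response to the counting field is linear up to errors that are summable over scales. The non-Gaussian part comes from a boundary layer, where each Fermi point of each normal section contributes the one-dimensional Fisher--Hartwig constant. These results also fix the mutual information of separated regions and the leading violation of equipartition for large charge deviations.

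Several questions remain. Our exponent $\delta$ is small and has not been optimized, so we do not reach the curvature terms that \cite{Tam} found in the variance. We have not treated corners, lattice models, or the endpoint $|\alpha|=\pi$. The argument also relies on the absence of interactions, and it would be interesting to learn whether the non-Gaussian part remains local in a Fermi liquid.

\end{document}
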